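# Twisted Area Preserving Diffeomorphisms and the Symmetries of Weyl Invariant 2-d Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Induced gravity in two dimensions can be made Weyl invariant by a local counterterm, at the cost of some diffeomorphisms. We determine all transitive groups of diffeomorphisms that can survive, for smooth counterterms of any order. The stress tensor can be kept covariant under such a group if and only if the group preserves a flat connection on the bundle of area forms, a line field or pair of line fields, or a complex projective structure. The first case contains SDiff $M$ and a family of twisted groups labelled by $H^1(M;\mathbb R)$. A twisted group preserves no area form and determines the action uniquely. We compute its global anomaly and obtain the list of exact transitive symmetry groups on every closed oriented surface. We also answer a question of La on the h-decomposition.

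## 1. Introduction

The symmetries of a gravitational theory on a surface are usually taken to be diffeomorphisms and Weyl rescalings. Quantized matter does not respect both. If diffeomorphisms are kept, the effective action is Polyakov's, and its Weyl variation is the Liouville action [1]. A local counterterm can restore Weyl invariance, but then only a subgroup of Diff $M$ remains. It is natural to ask which subgroups occur.

Karakhanyan, Manvelyan and Mkrtchyan [2] and Jackiw [3] showed that maps of unit Jacobian can be kept, and Jackiw noted that a constant Jacobian is also allowed. This quantization was developed in [4] and compared with classical Liouville theory in [5]. La [6] formulated Liouville gravity covariantly with the area preserving group SDiff $M$ as its symmetry, using decompositions $g=e^{2\phi}h$. He also studied a dual action quadratic in the spin connection. In his h-decomposition, invariance required an extra condition on $v\cdot\partial\phi$, and he asked whether a modified action could avoid it.

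Other counterterms are known. A frame can be tied to a background foliation, as in the discussion of anomalies in [7]. The Weyl anomaly can also be shifted to a chirally split anomaly by means of a background projective connection [8].

Each of these works starts from a particular counterterm or measure. Here we start from the group and allow every local counterterm. We prove that, for transitive groups, the local mechanisms just described are the only ones. The group need not be connected or be a Lie group, and the counterterm need not be polynomial.

Globally, the first mechanism gives more than SDiff $M$, because the conformal factor may be multivalued. The resulting groups are known in locally conformally symplectic geometry [9]. We show that each of them fixes the Liouville action uniquely, and we compute the constant by which that action changes. To our knowledge these results and the classification are new. The three local Lagrangians are not, but we verify the properties we need.

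Section two gives the definitions and states the results. Section three constructs the invariant actions, and section four proves that no other transitive groups occur. Section five treats closed surfaces and La's question. Section six discusses the scope of the results.

## 2. Diff $M$ and Local Actions

### 2.1. Liouville tensors

Let $M$ be a connected oriented surface without boundary, not necessarily compact. Everything is $C^\infty$, metrics are Riemannian, and diffeomorphisms preserve orientation. With $K_g$ the Gauss curvature, put

$$S[g,\sigma]=\int\big(|d\sigma|_g^2+2K_g\,\sigma\big)\,dA_g .\tag{2.1}$$

We omit the cosmological term, which is invariant under all diffeomorphisms. The identity

$$K_{e^{2\sigma}g}\,dA_{e^{2\sigma}g}=K_g\,dA_g-d{*}d\sigma\tag{2.2}$$

gives $S[g,\sigma+\tau]=S[g,\sigma]+S[e^{2\sigma}g,\tau]$.

A *Lagrangian* is a two-form $\mathcal L[g]$ depending smoothly on the point, the metric and finitely many derivatives of the metric. It is defined for all metrics, and may involve arbitrary background fields. Its stress tensor $T_{ij}$ is defined by $\delta\int\mathcal L=\int\langle T,\delta g\rangle_g\,dA_g$ for compactly supported $\delta g$. We call $\mathcal L$ *null* if $T=0$, and write $\simeq$ for equality modulo null Lagrangians.

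A **Liouville tensor** is a differential operator $g\mapsto T[g]$ of finite order which near each point is the stress tensor of a Lagrangian, and which satisfies

$$g^{ij}T_{ij}[g]=K_g .\tag{2.3}$$

Its symmetry group is

$${\rm Sym}(T)=\{f\in{\rm Diff}\,M:\ T[f^*g]=f^*T[g]\ \text{ for all } g\}.$$

The difference $E$ of two Liouville tensors is traceless, so its local action is unchanged by compactly supported Weyl rescalings. Varying that statement with respect to $g$ gives

$$E[e^{2\sigma}g]=E[g].\tag{2.4}$$

We use two standard facts from the calculus of variations [10]. First, the linearization of an Euler–Lagrange expression is formally self-adjoint. Second, this condition yields a Lagrangian by the homotopy formula. Since metrics form a convex set, on a closed surface every Liouville tensor therefore comes from a global action $C[g]=\int_M\mathcal L[g]$, unique up to a constant. Condition (2.3) is then equivalent to

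$$C[e^{2\sigma}g]-C[g]=S[g,\sigma].\tag{2.5}$$

Let $W$ be a Diff $M$-invariant effective action with nonzero central charge, normalized to obey (2.5). An example is $-12\pi\log(\det'\Delta_g/{\rm Area}_g)$. Then $W-C$ is Weyl invariant exactly when the counterterm $C$ obeys (2.5). Moreover $f\in{\rm Sym}(T)$ exactly when $f$ changes $W-C$ by a constant.

For closed $M$, we call $G\subset{\rm Diff}\,M$ **admissible** if some $W-C$ is exactly invariant under both Weyl rescalings and $G$.

### 2.2. Twisted area preserving diffeomorphisms

Let $\nabla$ be a flat connection on $\Lambda^2T^*M$. Equivalently, we are given local area forms $\mu$, its positive parallel sections, which agree on overlaps up to constant factors. Write locally $dA_g=e^{2\phi}\mu$. Then

$$\vartheta_g=d\phi$$

is a global closed one-form, and its class $a\in H^1(M;\mathbb R)$ does not depend on $g$. Every class occurs. We have $a=0$ exactly when $\mu$ can be chosen globally.

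The group ${\rm Aut}(\nabla)$ consists of the diffeomorphisms with locally constant Jacobian relative to the forms $\mu$. If $M$ is closed and $a=0$, it is the area preserving group ${\rm SDiff}_\mu M$. Let $G_\nabla\subset{\rm Aut}(\nabla)$ be generated by the diffeomorphisms which are compactly supported in a disc and preserve $\mu$ there.

**Lemma 1.** *The group $G_\nabla$ is transitive. It preserves no line field, pair of line fields, conformal structure or affine connection, and no connection on $\Lambda^2T^*M$ other than $\nabla$. If $a\neq0$, it preserves no area form.*

*Proof.* Choose coordinates with $\mu=d^2x$ and cut off linear and quadratic Hamiltonians. Their flows move a point $p$ to any nearby point, and realize all of $SL(2,\mathbb R)$ as derivatives at $p$. This proves transitivity and excludes invariant lines, conformal structures and nonzero one-forms. Two connections on $\Lambda^2T^*M$ differ by a one-form, so $\nabla$ is the only invariant one.

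An affine connection is excluded because an affine map which is the identity on an open set is the identity. Finally, a product of generators that drags $p$ around a loop $c$ carries $\mu$ to its continuation along $c$. Its derivative at $p$ thus has determinant $e^{2a(c)}$. ∎

### 2.3. The classification

Transitive will mean only that $M$ is a single orbit.

**Theorem 1.** *Let $G\subset{\rm Diff}\,M$ be transitive. Then $G\subset{\rm Sym}(T)$ for some Liouville tensor $T$ if and only if $G$ preserves one of the following:*

- **(A)** *a flat connection on $\Lambda^2T^*M$;*
- **(F)** *a line field, or an unordered pair of transverse line fields;*
- **(P)** *a complex projective structure.*

*In case (A) with $a\neq0$, exactly one Liouville tensor is invariant under $G_\nabla$.*

On a closed surface, the action constructed below for $\nabla$ changes under $f\in{\rm Aut}(\nabla)$ by a constant $\kappa_\nabla(f)$. This homomorphism is computed in (5.2).

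**Theorem 2.** *Let $M$ be closed and $G$ transitive. Then $G$ is admissible if and only if:*

1. *in genus $0$, $G$ preserves an area form or is conjugate to a subgroup of $PSL(2,\mathbb C)$;*
2. *in genus $1$, $G$ preserves a structure of type (A) or (F);*
3. *in genus at least $2$, $G\subset\ker\kappa_\nabla$ for some flat connection $\nabla$.*

*The homomorphism $\kappa_\nabla:{\rm Aut}(\nabla)\to\mathbb R$ is zero if $a=0$ or $\chi(M)=0$, and is onto otherwise. Every group $\ker\kappa_\nabla$, and in particular ${\rm SDiff}_\mu M$, is transitive and maximal among admissible groups.*

## 3. Liouville Gravity in Three Local Forms

This section proves the "if" part of Theorem 1. Each tensor is built from the given structure alone, so it is invariant under all automorphisms of that structure.

### 3.1. The h-decomposition

Given an area form $\mu$, write $g=e^{2\phi}h$ with $dA_h=\mu$. Following [2, 3, 6], put

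$$\mathcal L_\mu=\big(|d\phi|_h^2+2K_h\phi\big)\mu\ \simeq\ 2\phi K_g\,dA_g-d\phi\wedge{*}d\phi .\tag{3.1}$$

A Weyl rescaling shifts $\phi$ and fixes $h$, so (2.2) gives (2.3). The composition law for $S$ gives

$$\mathcal L_\mu-\mathcal L_{e^{2u}\mu}\simeq\big(|du|_h^2+2K_hu\big)\mu .\tag{3.2}$$

For constant $u$ the right side is null, by the Gauss–Bonnet theorem. The local parallel forms of a flat connection $\nabla$ therefore define a single Liouville tensor $T_\nabla$.

For the same reason $T_\nabla$ is unchanged by constant rescalings of $g$. By (2.4), every Liouville tensor then satisfies

$$T[\lambda^2g]=T[g]\qquad(\lambda>0\text{ constant}).\tag{3.3}$$

### 3.2. The dual form

For an oriented orthonormal coframe put $\zeta=\zeta^1+i\zeta^2$. The spin connection is the real one-form $\omega$ with $d\zeta=i\omega\wedge\zeta$. It satisfies $d\omega=K_g\,dA_g$, and

$$\zeta\to e^{\sigma+i\alpha}\zeta\quad\Longrightarrow\quad\omega\to\omega-{*}d\sigma+d\alpha .\tag{3.4}$$

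Under $\zeta\to e^\sigma\zeta$, the dual action $\int\omega\wedge{*}\omega$ of [6] therefore changes by $\int(d\sigma\wedge{*}d\sigma+2\,\omega\wedge d\sigma)=S[g,\sigma]$.

Given a line field, take the frame whose first vector lies along it. This frame is unique up to sign, so $\omega$ is global and $\omega\wedge{*}\omega$ defines a Liouville tensor. For an unordered pair of line fields, average the two Lagrangians.

### 3.3. The projective form

In a complex coordinate $z$, write $g=|\zeta|^2$ with $\zeta=e^\rho(dz+\nu\,d\bar z)$, $\rho$ real and $|\nu|<1$. Put

$$N=1-|\nu|^2,\qquad q=\partial\nu,\qquad\mathcal D=\bar\partial-\nu\partial,\qquad Z=\mathcal D\rho-q .$$

Since $d\zeta=(d\rho-q\,d\bar z)\wedge\zeta$ and $\zeta(\mathcal D)=0$, we have $i\omega(\mathcal D)=Z$. Hence $\omega\wedge{*}\omega=4N^{-1}|Z|^2d^2z$, where $d^2z$ is the Euclidean area form. Add the Weyl invariant term used in [8]:

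$$\mathcal L_P=\frac1N\Big(4|Z|^2-2|q|^2-2\,{\rm Re}\,(\bar\nu q^2)\Big)d^2z .\tag{3.5}$$

This still satisfies (2.3).

Pass to a holomorphic coordinate $w(z)$ and put $\psi=w''/w'$. Then $\nu\to\nu w'/\bar w'$ and $\rho\to\rho-\log|w'|$. Up to a common factor $1/\bar w'$,

$$q\to q+\nu\psi,\qquad Z\to Z-\tfrac12(\bar\psi+\nu\psi).$$

The coordinate factors cancel against those of $\bar\nu$ and $d^2w$. Using ${\rm Re}[(\mathcal D\rho)(\psi+\bar\nu\bar\psi)]=N\,{\rm Re}(\psi\bar\partial\rho)$, the remaining changes are

$$\begin{aligned}
\Delta(4|Z|^2)&=-4N\,{\rm Re}(\psi\bar\partial\rho)+4\,{\rm Re}[q(\psi+\bar\nu\bar\psi)]+(1+|\nu|^2)|\psi|^2+2\,{\rm Re}(\nu\psi^2),\\
\Delta\big(|q|^2+{\rm Re}\,\bar\nu q^2\big)&=2\,{\rm Re}[q(\bar\nu\bar\psi+|\nu|^2\psi)]+|\nu|^2\big(|\psi|^2+{\rm Re}\,\nu\psi^2\big).
\end{aligned}$$

The factor $N$ cancels in (3.5), leaving

$$\Delta\mathcal L_P=\Big(4\,{\rm Re}(\psi\,\partial\nu-\psi\,\bar\partial\rho)+2\,{\rm Re}(\nu\psi^2)+|\psi|^2\Big)d^2z\ \simeq\ -4\,{\rm Re}\big[\nu(\psi'-\tfrac12\psi^2)\big]d^2z .$$

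The Schwarzian $\psi'-\frac12\psi^2$ vanishes for Möbius maps. A complex projective atlas therefore defines a Liouville tensor.

## 4. Rigidity of Liouville Gravity

We prove the following more precise converse.

**Proposition.** *Let $T$ be a Liouville tensor with $G={\rm Sym}(T)$ transitive. Then at least one of the following holds:*

- *(i) $G$ preserves a structure of type (F);*
- *(ii) $G$ preserves a conformal structure;*
- *(iii) $G$ preserves an area form;*
- *(iv) $G$ preserves a flat torsion-free affine connection;*
- *(v) $G$ preserves a flat connection $\nabla$ on $\Lambda^2T^*M$, and $T=T_\nabla$.*

This completes Theorem 1. Cases (iii)–(v) give (A). Case (ii) gives (P) by uniformization, since all automorphisms of the universal cover are Möbius maps. If $G\supset G_\nabla$ and $a\ne0$, Lemma 1 leaves only case (v), with the same $\nabla$. That is the uniqueness statement.

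### 4.1. The linear isotropy group

Fix a point $p$ and an oriented frame $e$ at $p$. Let $L\subset GL^+(2,\mathbb R)$ consist of the derivatives at $p$ of the elements of $G$ that fix $p$. Let $H$ be its closure. If $FM$ is the oriented frame bundle, then $\Sigma(f(p))=(Df\cdot e)H$ defines a $G$-invariant section of $FM/H$.

To show that $\Sigma$ is smooth we use two theorems.

- A continuous transitive action of a Polish group on a Polish space has open orbit maps [11].
- A locally compact subset of a manifold is a smooth submanifold if any of its points can be sent to any other by a local ambient diffeomorphism preserving the subset [12].

The group $G$ is closed in the compact-open $C^\infty$ topology, so it is Polish. By the first theorem $\Sigma$ is continuous. By the second, its image is a smooth surface. The projection of this surface to $M$ has a regular point by Sard's theorem, and then every point is regular by homogeneity. Thus $\Sigma$ is smooth, and $G$ preserves a smooth principal $H$-subbundle of $FM$.

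Let $\mathfrak s$ be the image of the Lie algebra of $H$ in $\mathfrak{gl}_2/\mathbb R\cong\mathfrak{sl}_2$. It is normalized by $H$.

If $\dim\mathfrak s=1$, then $H$ permutes the eigendirections of a generator. Real eigendirections give (i), and a complex conjugate pair gives (ii). If $\dim\mathfrak s=2$, then $\mathfrak s$ has a unique common eigendirection, which gives (i).

If $\mathfrak s=0$, two local sections $(e_1,e_2)$ of the subbundle differ locally by a positive function and a constant matrix. There is a unique torsion-free connection of the form $\hat\nabla e_b=\eta\otimes e_b$, since the torsion condition reads

$$\eta(e_1)e_2-\eta(e_2)e_1=[e_1,e_2].$$

The form of this connection is preserved by both changes of section. Hence it is global and $G$-invariant. Its curvature $d\eta$ is an invariant two-form, so it vanishes everywhere or nowhere. This gives (iv) or (iii).

If $\dim\mathfrak s=3$, taking commutators shows that $H\supset SL(2,\mathbb R)$. Equality gives (iii). It remains to treat the case

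$$H\supsetneq SL(2,\mathbb R).\tag{4.1}$$

### 4.2. Reduction to two derivatives

Matrices with nonreal eigenvalues and determinant less than one form an open set. By (4.1) this set meets $H$, so it meets $L$. Choose $f\in G$ fixing $p$ with such a derivative.

Sternberg's theorem [13] says that a smooth contraction without resonances among its eigenvalues is smoothly conjugate to its linear part. Here the eigenvalues have equal modulus, so there are no resonances. In oriented coordinates on a ball $B$ centred at $p$, we therefore have

$$f(x)=\lambda Rx,\qquad0<\lambda<1,\quad R\in SO(2).$$

We now rescale by powers of $f$, a familiar device in the rigidity theory of geometric structures. Write $T[g](x)=t(x,\xi)$, where $\xi=(\xi_0,\dots,\xi_k)$ and $\xi_j$ denotes the $j$-th derivatives of $g$. Give $\xi_j$ weight $j$. With $\epsilon=\lambda^n$, invariance under $f^n$ and (3.3) give

$$t\big(x,\,R^n\!\cdot(\xi_0,\epsilon\xi_1,\dots,\epsilon^k\xi_k)\big)=\epsilon^2\,R^n\!\cdot t(f^nx,\xi),\tag{4.2}$$

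where the dot denotes pullback of tensors.

Let $t_w(x,\xi)$ be the coefficient of $\epsilon^w$ in the Taylor expansion of $t(x,\xi_0,\epsilon\xi_1,\dots,\epsilon^k\xi_k)$. It is a polynomial of weight $w$ in $\xi_1,\dots,\xi_k$, with coefficients smooth in $(x,\xi_0)$. Take $n\to\infty$ along a sequence with $R^n\to1$. Passing to the limit in (4.2), first as it stands and then after dividing by $\epsilon$ and by $\epsilon^2$, gives

$$t_0=0,\qquad t_1=0,\qquad t_2(x,\xi)=t(0,\xi)\qquad(x\in B).\tag{4.3}$$

In particular, $T$ at $p$ is a polynomial of weight at most two. That property is independent of coordinates, so by transitivity it holds at every point. Thus $t=t_0+t_1+t_2$, and (4.3) gives $t(x,\xi)=t(0,\xi)$.

So in this chart $T$ is translation invariant and homogeneous of weight two. It extends to a Liouville tensor on $\mathbb R^2$, which is dilation invariant by (3.3). If $F\in G$ fixes $p$, the maps $\epsilon^{-1}F(\epsilon x)$ preserve this tensor and converge smoothly to $DF(0)$ on compact sets. Hence $H$ preserves it. By (4.1), it is invariant under all oriented affine maps.

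### 4.3. Affine invariant actions

Let $T_0$ be the tensor of $\mathcal L_\mu$ for $\mu=d^2x$. Put $\gamma^{ij}=\sqrt{\det g}\,g^{ij}$, with inverse $\gamma_{ij}$, and let $Q$ be the stress tensor of

$$\mathcal Q=\gamma_{ij}\,b^ib^j\,d^2x,\qquad b^i=\partial_k\gamma^{ik}.$$

Both $T_0$ and $Q$ are affine invariant and of weight two, and $Q$ is traceless.

**Lemma 2.** *Every affine invariant Liouville tensor of weight two on $\mathbb R^2$ equals $T_0+sQ$ for a constant $s$.*

*Proof.* Let $\tau^1,\tau^2$ be coordinates on the hyperbolic plane $\mathbb H$ of matrices $\gamma$. By (2.4), $T-T_0$ is an Euler–Lagrange expression for the field $\tau$. It has the form

$$E_A=I^{ij}_{AB}(\tau)\,\partial_i\partial_j\tau^B+J^{ij}_{ABC}(\tau)\,\partial_i\tau^B\partial_j\tau^C,\qquad I^{ij}=I^{ji},\quad J^{ij}_{ABC}=J^{ji}_{ACB}.$$

Self-adjointness makes the principal symbol $I$ symmetric in $A,B$. It is therefore an $SL(2,\mathbb R)$-invariant section of $S^2\mathbb R^2\otimes S^2T^*\mathbb H$.

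At the identity matrix, the $SO(2)$ weights of these two factors are $0,\pm2$ and $0,\pm4$. The invariants in their product thus form a line. Since $SL(2,\mathbb R)$ is transitive on $\mathbb H$, the symbol is unique up to a constant factor. The symbol of $Q$ is nonzero: on a covector $k$ it is proportional to $\gamma_{ij}(k_l\delta\gamma^{il})(k_m\delta\gamma^{jm})$. After subtracting $sQ$ we may assume $I=0$.

The linearization now has first order, with leading coefficient $2J^{ij}_{ABC}\partial_j\tau^C$. Self-adjointness makes this antisymmetric in $A,B$. Therefore

$$J^{ij}_{ABC}=-J^{ij}_{BAC}=-J^{ji}_{BCA}=J^{ji}_{CBA}=J^{ij}_{CAB}.$$

So $J$ is totally antisymmetric in three indices that take only two values, and $J=0$. ∎

**Lemma 3.** *A local diffeomorphism of $\mathbb R^2$ preserving $T_0+sQ$ has locally constant Jacobian. If $s\ne0$, it is locally affine.*

*Proof.* Near any point, composition with affine maps brings the diffeomorphism to the form $F(x)=x+X(x)+O(|x|^3)$, with $X$ quadratic. The maps $\epsilon^{-1}F(\epsilon x)$ are symmetries. Differentiating at $\epsilon=0$ shows that $\delta_X(\mathcal L_\mu+s\mathcal Q)$ is null, where $\delta_Xg$ is the Lie derivative.

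The quadratic fields with this property form an $SL(2,\mathbb R)$-submodule. The space of all quadratic fields is the sum of two irreducible modules, of dimensions two and four:

$$\mathfrak q_1=\{(l_jx^j)\,x^i\partial_i\},\qquad\mathfrak q_3=\{X:\ \partial_iX^i=0\}.$$

It suffices to show that the submodule never contains $\mathfrak q_1$, and does not contain $\mathfrak q_3$ when $s\neq0$. Then ${\rm div}X=0$, so the first derivatives of the Jacobian vanish at the chosen point. If $s\ne0$, all of $X$ vanishes.

By (3.2),

$$\delta_X\mathcal L_\mu\simeq({\rm div}X)\,K_h\,d^2x .\tag{4.4}$$

The variation of $b^i$ is its Lie derivative as a vector density, minus $\gamma^{jk}\partial_j\partial_kX^i$. Hence

$$\delta_X\mathcal Q\simeq-2\gamma_{il}\,b^l\,\gamma^{jk}\partial_j\partial_kX^i\,d^2x .\tag{4.5}$$

Write the coordinates as $(x,y)$. For $X\in\mathfrak q_1$, the right side of (4.5) is $-4l_ib^i\,d^2x$, a total derivative. For $X=y(x\partial_x+y\partial_y)$, the right side of (4.4) is $3yK_h\,d^2x$. Its stress tensor is $\frac32$ times the trace-free $h$-Hessian of $y$. For $h=e^{2x}dx^2+e^{-2x}dy^2$, the off-diagonal entry of that Hessian is $1$. So $\mathfrak q_1$ is excluded.

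For $X=\frac12y^2\partial_x\in\mathfrak q_3$, (4.4) vanishes, and (4.5) becomes

$$-2\sum_m\alpha^m(\partial_m\gamma)\,d^2x,\qquad\alpha^m=\gamma^{22}\gamma_{1l}\,d\gamma^{lm}.$$

Its variation is proportional to $\sum_md\alpha^m(\delta\gamma,\partial_m\gamma)$, so it is null only if both one-forms $\alpha^m$ on $\mathbb H$ are closed. In the coordinates $u=\gamma^{22}>0$ and $v=\gamma^{12}$,

$$\alpha^{m=2}=u(u\,dv-v\,du),\qquad d\alpha^{m=2}=3u\,du\wedge dv\ne0 .$$

So $\mathfrak q_3$ is excluded when $s\ne0$. ∎

To finish the proof of the Proposition, transport the chart of §4.2 by all elements of $G$. We obtain a $G$-invariant atlas with $T=T_0+sQ$ in each chart, and Lemma 3 applies to its transition maps. If $s\ne0$, the atlas is affine, which is (iv). If $s=0$, the forms $d^2x$ define a flat connection $\nabla$ with $T=T_\nabla$, which is (v). ∎

## 5. Global Liouville Gravity

In §§5.1–5.2 the surface $M$ is closed, with Euler characteristic $\chi$.

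### 5.1. The twisted action and its anomaly

When $a\neq0$ the field $\phi$ is multivalued, and (3.1) cannot be integrated as it stands. We combine it with the dual form instead.

Choose a point $p$ and a nowhere vanishing vector field $V$ on $M\setminus\{p\}$, equal to ${\rm Re}\big((z/|z|)^\chi\partial_z\big)$ in a coordinate centred at $p$. Let $\omega_V$ be the spin connection of the frame along $V$. It is $O(1/|z|)$, and by the Gauss–Bonnet theorem its integral around a small circle about $p$ tends to $-2\pi\chi$. Fix an area element $m$ at $p$, and define $\phi_g(p)$ by $dA_g|_p=e^{2\phi_g(p)}m$. Put

$$C_\nabla[g]=\int_M\big(2\,\omega_V\wedge\vartheta_g-\vartheta_g\wedge{*}\vartheta_g\big)+4\pi\chi\,\phi_g(p).\tag{5.1}$$

On a disc $U$ containing $p$, normalize the parallel form $\mu$ by $\mu|_p=m$. Stokes' theorem gives

$$\int_U\omega_V\wedge d\phi=\int_U\phi K_g\,dA_g-2\pi\chi\,\phi(p)-\int_{\partial U}\phi\,\omega_V .$$

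On a disc away from $p$ the middle term is absent. Comparison with (3.1) shows that $C_\nabla$ has stress tensor $T_\nabla$. Up to a constant it is therefore the smooth local action of §2.1, whatever the choices of $p,V,m$.

For $f\in{\rm Aut}(\nabla)$, the difference

$$\kappa_\nabla(f)=C_\nabla[f^*g]-C_\nabla[g]$$

has zero variation in $g$. So it is a constant, and $\kappa_\nabla$ is a homomorphism. If $f$ is supported in a disc $U$ and preserves $\mu$, then

$$\kappa_\nabla(f)=\int_U\big(f^*\mathcal L_\mu[g]-\mathcal L_\mu[g]\big)=0 .$$

Thus $G_\nabla\subset\ker\kappa_\nabla$. Since $G_\nabla$ is transitive, it is enough to compute $\kappa_\nabla(f)$ when $f(p)=p$.

Let $\beta$ be the counterclockwise angle from $V$ to $f_*V$. It has no winding around $p$, so $d\beta/2\pi$ defines a class $k(f)\in H^1(M;\mathbb Z)$. This is the familiar winding number cocycle of the mapping class group [14]. By naturality and (3.4),

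$$\vartheta_{f^*g}=f^*\vartheta_g,\qquad\omega_V[f^*g]=f^*\big(\omega_V[g]-d\beta\big),\qquad\phi_{f^*g}(p)=\phi_g(p)+\tfrac12\log\det Df(p).$$

Substitution in (5.1) gives the global anomaly

$$\boxed{\ \kappa_\nabla(f)=2\pi\chi\,\log\det Df(p)-4\pi\int_Mk(f)\wedge a\ }\tag{5.2}$$

If $a=0$, then $f$ preserves a global area form and both terms vanish. On the torus, take $V$ constant. Every diffeomorphism is isotopic to a linear one, so $k(f)=0$, and again $\kappa_\nabla=0$.

Now suppose $a\neq0$. The divergence relative to $\mu$ is the global operator

$$X\mapsto{\rm div}_gX-2\vartheta_g(X).$$

Its adjoint $u\mapsto-(du+2u\vartheta_g)$ has injective symbol. The adjoint also has zero kernel, since a nonzero solution would vanish nowhere and make $\vartheta_g$ exact. By elliptic theory the divergence is onto.

Choose $X$ with ${\rm div}_\mu X=1$. Subtracting a cut-off Hamiltonian field, we may assume $X(p)=0$. Its flow $f_t$ lies in ${\rm Aut}(\nabla)$ and has $\det Df_t(p)=e^t$. By continuity $k(f_t)=0$, so

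$$\kappa_\nabla(f_t)=2\pi\chi\,t .$$

Hence $\kappa_\nabla$ is onto when $\chi\neq0$.

### 5.2. Proof of Theorem 2

The groups $\ker\kappa_\nabla$ are admissible by definition. Groups of type (F) are admissible because the Lagrangian of §3.2 is global and natural. The group $PSL(2,\mathbb C)$ changes the action of §3.3 by a homomorphism to $\mathbb R$. This vanishes because the group is perfect.

Conversely, let $G$ be transitive and admissible, with invariant action $C$ and stress tensor $T$. Structures of type (F) require $\chi=0$.

On the sphere, (A) gives an invariant area form, and (P) makes $G$ conjugate to a subgroup of $PSL(2,\mathbb C)$.

On the torus, conformal automorphisms preserve the flat area form. So (P) reduces to (A).

In genus at least two, apply the Proposition to ${\rm Sym}(T)$. Case (i) is impossible. Case (ii) is impossible because the conformal automorphism group is finite. Case (iv) is impossible by Benzécri's theorem that a closed affine surface has $\chi=0$ [15]. In case (iii), $G\subset{\rm SDiff}_\mu M=\ker\kappa_\nabla$, with $\nabla\mu=0$. In case (v), $C-C_\nabla$ is constant, so $G\subset\ker\kappa_\nabla$.

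Finally, an admissible group containing $\ker\kappa_\nabla$ contains $G_\nabla$, and so is transitive. By Lemma 1, the only structure in our list that it can preserve is $\nabla$. The classification just proved places it inside $\ker\kappa_\nabla$. ∎

### 5.3. Remarks on the h-decomposition

In [6] the density $\mu=dA_h$ does not vary, while the area preserving condition refers to $dA_g$. For ${\rm div}_gv=0$ we have ${\rm div}_\mu v=-2v\cdot\partial\phi$, so (3.2) gives

$$\delta_v\mathcal L_\mu\simeq-2(v\cdot\partial\phi)K_h\,\mu .$$

If one uses the group preserving $\mu$, no extra condition is needed. For the group preserving $dA_g$, no local modification with the same trace anomaly can remove the failure of invariance.

**Corollary.** *Let $M$ be compact, possibly with boundary. Let $C$ be a local action, with arbitrary boundary terms, whose interior stress tensor obeys (2.3). Then it is impossible that $C[f^*g]=C[g]$ whenever $f^*dA_g=dA_g$.*

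*Proof.* Suppose this invariance holds. Let $f$ be supported in an interior disc and preserve some area form $\mu'$. Write any metric as $g=e^{2\sigma}g'$, with $\sigma$ supported in the interior and $dA_{g'}=\mu'$ near the support of $f$. Then

$$C[f^*g]=C[f^*g']+S[f^*g',f^*\sigma]=C[g']+S[g',\sigma]=C[g].$$

Thus, on the interior, ${\rm Sym}(T)$ contains $G_\nabla$ for the connection $\nabla$ of every area form. Two nonproportional area forms give different connections. This contradicts Theorem 1 and Lemma 1. ∎

## 6. Conclusion and Discussions

We have found all transitive groups of diffeomorphisms that can coexist with Weyl invariance in two-dimensional induced gravity. The h-decomposition and the dual action of [6] supply two of the three mechanisms, and projective structures supply the third. In particular, SDiff $M$ cannot be enlarged on any closed surface. On the sphere, its only maximal transitive competitor is the Möbius group. For example, no local counterterm makes the projective action of $SL(3,\mathbb R)$ on $S^2$ compatible with Weyl invariance.

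In positive genus, SDiff $M$ is the member $a=0$ of a family of maximal groups. The other members constrain the action more strongly. With $a=0$, one may add $\int F(K_h)\mu$ for any smooth function $F$ without losing a symmetry. With $a\ne0$, no nonconstant local term can be added. This may make the twisted groups useful in quantizing the metric, a problem we have not addressed.

Our results assume Euclidean signature and an effective action without a gravitational anomaly. Theorem 1 applies to the interior of a bordered surface, but it does not classify boundary counterterms. For an intransitive group it applies to each connected component of an open orbit, with the subgroup preserving that component. Groups without open orbits remain to be studied.

## References

[1] A. M. Polyakov, Phys. Lett. B103 (1981) 207; Mod. Phys. Lett. A2 (1987) 893.

[2] D. R. Karakhanyan, R. P. Manvelyan and R. L. Mkrtchyan, *Area-preserving structure of 2d-gravity*, Phys. Lett. B329 (1994) 185, hep-th/9401031.

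[3] R. Jackiw, *Another view on massless matter-gravity fields in two dimensions*, hep-th/9501016.

[4] G. Amelino-Camelia, D. Bak and D. Seminara, hep-th/9505136 and hep-th/9506127.

[5] P. Haman and A. Iorio, *Trace and diffeomorphism anomalies of the classical Liouville theory, Virasoro algebras, Weyl-gauging and all that*, arXiv:2310.15175.

[6] H. La, *Area preserving diffeomorphisms and 2-d gravity*, hep-th/9510147.

[7] I. Arav, S. Chapman and Y. Oz, *Lifshitz scale anomalies*, arXiv:1410.5831.

[8] H. Verlinde, Nucl. Phys. B337 (1990) 652; M. Knecht, S. Lazzarini and F. Thuillier, Phys. Lett. B251 (1990) 279; S. Lazzarini, hep-th/9807077.

[9] I. Vaisman, Int. J. Math. Math. Sci. 8 (1985) 521; S. Haller and T. Rybicki, Ann. Global Anal. Geom. 17 (1999) 475.

[10] P. J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed., Springer (1993), §5.4.

[11] E. G. Effros, *Transformation groups and C\*-algebras*, Ann. of Math. 81 (1965) 38.

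[12] D. Repovš, A. B. Skopenkov and E. V. Ščepin, Proc. Amer. Math. Soc. 124 (1996) 1219; A. Wilkinson, *The cohomological equation for partially hyperbolic diffeomorphisms*, arXiv:0809.4862, Theorem B and its corollary.

[13] S. Sternberg, *Local contractions and a theorem of Poincaré*, Amer. J. Math. 79 (1957) 809.

[14] D. R. J. Chillingworth, Math. Ann. 196 (1972) 218; R. Trapp, Topology Appl. 43 (1992) 47.

[15] J.-P. Benzécri, Bull. Soc. Math. France 88 (1960) 229; see also J. Milnor, Comment. Math. Helv. 32 (1958) 215.
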